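\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hf}{\hat f}
\newcommand{\hF}{\hat F}
\newcommand{\hA}{\hat A}
\newcommand{\du}{\mathbf{d}^u}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PO}{\mathrm{PO}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
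\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\exc}{exc}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Leaf-wise cohomology and dynamical determinants]{Leaf-wise cohomology and dynamical determinants: a short construction and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dynamical zeta functions, transfer operator, leaf-wise cohomology}

\begin{abstract}
The main theorem of Tsujii's paper \emph{On cohomological theory of dynamical zeta functions} has two parts. The first completes the leaf-wise de Rham complex of the unstable foliation of an Anosov flow to a complex of Hilbert spaces on which the flow has discrete spectrum. We give a short proof of this part in full generality. The second says that the dynamical Fredholm determinants are entire and that their zeros are the eigenvalues. We show by explicit examples that both of these assertions are false in general. We prove them on an essentially optimal half-plane, and without that restriction when the unstable bundle and the leaf-wise connection are smooth.
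\end{abstract}

\maketitle

\section{Introduction}

The Lefschetz formula expresses the zeta function of an Anosov diffeomorphism through the action of the map on cohomology. A flow is homotopic to the identity, so a formula of this kind for Anosov flows needs a different cohomology. The candidate studied by Guillemin, Patterson and Juhl \cite{Gui,Pat,Juhl} is the de Rham cohomology along the unstable leaves. The relevant zeta function is an alternating product
\[
\zeta(s)=\prod_k d_k(s)^{(-1)^k},
\]
where $d_k$ is the dynamical Fredholm determinant of the flow acting on leaf-wise $k$-forms. One hopes that the zeros of $d_k$ are eigenvalues, and that the leaf-wise exterior derivative $\du$ accounts for the cancellations in the product. For geodesic flows of hyperbolic surfaces this can be examined by representation theory.

For transfer operators with smooth coefficients the link between zeros and eigenvalues is well understood \cite{BuL,FS,GLP,DZ,DG}. In general, however, the unstable bundle is only H\"older continuous. Cvitanovi\'c and Vattay \cite{CV} recovered smooth coefficients by lifting the flow to a Grassmann bundle; see also \cite{GL}. With this lift, Faure and Tsujii \cite{FT} wrote the determinants $d_k$ of the semi-classical zeta function of a contact flow as alternating products of entire functions. Tsujii \cite[Theorem 2.10]{Tsu} then stated a theorem for all Anosov flows. It provides Hilbert spaces of leaf-wise forms on which the generator has discrete spectrum and $\du$ is bounded, and it asserts that each $d_k$ is entire with these eigenvalues as its zeros. The argument uses a tower of jet bundles to lift $\du$, and a filtered fiber-wise complex to cancel the poles of $d_k$. We know of no later proof or correction.

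Our aim was a simpler proof of that theorem. \emph{We do not prove it as stated, because as stated it is false.} Theorem \ref{th:counter} gives two counterexamples. In the first, the flow is the suspension of a linear map of $\T^2$ and the determinants are polynomials in $e^{-s}$, but no choice of norms makes their zeros agree with the eigenvalues while keeping $\du$ bounded. In the second, the determinants have poles.

Theorem \ref{th:main} is the corrected statement. It contains the assertions of \cite{Tsu} on the Hilbert spaces at full strength, and the assertions on the determinants in a half-plane which the first example shows to be essentially optimal. Its proof uses two observations.
\begin{itemize}
\item Jet bundles are unnecessary. The derivative $\du$ is bounded for its own graph norm, and discreteness of the spectrum passes to the closure of the graph because this is an invariant subspace.
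\item The fiber-wise complex is unnecessary. Multiplicities can be compared using only the rate at which sections of the Grassmann bundle converge to the unstable bundle.
\end{itemize}
Graph norms are a standard device for Hilbert complexes \cite{BrL}, and our Sobolev spaces follow \cite{FRS,FS}. We use no proposition of \cite{Tsu}. The deepest result that we quote is the trace theorem of \cite{DG} for smooth coefficients, which \cite{Tsu} needs as well.

The second counterexample also has precursors. Poles of a determinant of the type $d_0$ were seen numerically for a H\'enon repeller in \cite{CV}. Our map is a skew product of the kind introduced by de la Llave \cite{dlL}, and our weight is modelled on the Kac--Baker spin chain, whose zeta function is a quotient of Fredholm determinants \cite{HM}.

\section{Definitions and the main results}

\subsection{Anosov flow and line bundle}
The setting is that of \cite{Tsu}. Let $f^t$ be a $C^\infty$ Anosov flow on a closed Riemannian manifold $M$, with splitting $TM=E_0\oplus E_s\oplus E_u$ and $d_u=\dim E_u$. Fix $\chi>0$ such that
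\[
\|Df^t|_{E_s}\|+\|Df^{-t}|_{E_u}\|\le Ke^{-\chi t}\qquad(t\ge0).
\]
The letter $K$ denotes constants that may change from line to line.

Let $\pi:G\to M$ be the Grassmann bundle of $d_u$-planes in $TM$ and let $\hf^t$ be the induced flow on $G$. The section $\iota(x)=E_u(x)$ satisfies $\hf^t\circ\iota=\iota\circ f^t$. We are given a smooth real line bundle $\hat L$ on $G$ and a smooth flow $\hat g^t$ of bundle maps of $\hat L$ covering $\hf^t$. Their pull-backs by $\iota$ are denoted by $L$ and $g^t$. All bundles carry fixed metrics, and $|g^t_x|$ is the norm of $g^t:L_x\to L_{f^tx}$. We put
\begin{equation}\label{eq:h}
h=\limsup_{t\to\infty}\frac1t\log\int_M|g^t_{f^{-t}x}|\,dx .
\end{equation}

\subsection{Transfer operators and determinants}
Let $V_k=L\otimes(E_u^*)^{\wedge k}$. We write $\Gamma^\infty_{cu}$ for the spaces of sections whose derivatives of all orders along the center-unstable leaves exist and are continuous on $M$; the section $\iota$ has this regularity. Let $X_k=\Gamma^\infty_{cu}(V_k)$, with complex coefficients. The maps $g^t\otimes(Df^{-t})^*$ act by push-forward and give the transfer operators $\cL^t_k:X_k\to X_k$.

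Along the unstable leaves $L$ has a unique $g^t$-invariant flat connection, called the dynamical connection. It defines the leaf-wise exterior derivative $\du:X_k\to X_{k+1}$, where $X_{d_u+1}=0$, and
\begin{equation}\label{eq:chain}
\du\circ\du=0,\qquad \du\circ\cL^t_k=\cL^t_{k+1}\circ\du .
\end{equation}

Let $\PO$ be the set of prime periodic orbits. For $c\in\PO$ let $|c|$ be the period, $P_c$ the linearized Poincar\'e map, $P^u_c$ its restriction to $E_u$, and $g_c$ the return map on $L$. For $\Re s$ large,
\[
d_k(s)=\exp\biggl(-\sum_{c\in\PO}\sum_{n\ge1}
\frac{e^{-sn|c|}\,g_c^n\,\Tr((P_c^u)^{-n})^{\wedge k}}{n\,|\det(\Id-P_c^{-n})|}\biggr).
\]

\subsection{Main results}
Theorem 2.10 of \cite{Tsu} asserts that, for arbitrarily large $C$, the spaces $X_k$ have Hilbert completions $\Lambda_k$ with the following properties for $0\le k\le d_u$.
\begin{itemize}
\item[(P1)] $\cL^t_k$, $t\ge0$, extends to a strongly continuous semi-group on $\Lambda_k$, and the spectrum of its generator $A_k$ in $\Re s>-C$ consists of discrete eigenvalues of finite multiplicity.
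\item[(P2)] $\du$ extends to a bounded operator $\Lambda_k\to\Lambda_{k+1}$.
\item[(P3)] $d_k$ extends to an entire function.
\item[(P4)] If $\Re s>-C$, the order of $d_k$ at $s$ equals the multiplicity of $s$ as an eigenvalue of $A_k$.
\end{itemize}
Multiplicity means the rank of the spectral projector. Under (P1) and (P2), the relations \eqref{eq:chain} extend to the completions by continuity.

\begin{Theorem}\label{th:main}
For every $C>0$ the spaces $X_k$ have Hilbert completions $\Lambda_k$ that satisfy \textup{(P1)} and \textup{(P2)}. The determinant $d_k$ is meromorphic on $\C$ and holomorphic on the half-plane
\begin{equation}\label{eq:half}
\Re s>h-(k+1)\chi ,
\end{equation}
and \textup{(P4)} holds for all $s$ in this half-plane.

If $E_u$ and the dynamical connection are $C^\infty$, the completions can be chosen so that \textup{(P1)--(P4)} hold without restriction.
\end{Theorem}

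\begin{Theorem}\label{th:counter}
In each of the following examples $\hat L$ is trivial.
\begin{itemize}
\item[(a)] There are examples with $\dim M=3$, $E_u$ smooth, $h=0$ and $\chi$ arbitrarily large, in which $d_0$ and $d_1$ are entire and the following holds. Let $s_0=-\chi-\log4$ and $C>-s_0$. For any Banach completions of $X_0$ and $X_1$ satisfying \textup{(P1)} and \textup{(P2)}, property \textup{(P4)} fails at $s_0$ for $k=0$ or for $k=1$.
\item[(b)] There is an example with $\dim M=5$ in which every $d_k$ has poles. Thus \textup{(P3)} fails.
\end{itemize}
\end{Theorem}

By (a), the number $k+1$ in \eqref{eq:half} cannot be replaced by $k+1+\delta$ for any fixed $\delta>0$. The same example shows that smoothness of $E_u$ alone does not suffice in the last sentence of Theorem \ref{th:main}.

\begin{Remark}
Example (b) contradicts \cite[Proposition 4.7]{Tsu}. The proof of that proposition uses a fiber-wise homotopy operator which, in fiber coordinates $y$ and up to sign, is contraction with the vector field $y-\iota(x)$. This field is only H\"older continuous in $x$, and we see no justification for the boundedness of the operator claimed in the last lemma of \cite{Tsu}. Our examples are not contact flows, so they leave open whether (P3) and (P4) hold for the semi-classical zeta function of a contact Anosov flow.
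\end{Remark}

\section{The Grassmann extension}\label{sec:ext}

\subsection{The attractor}
Let $\cB\subset G$ be the open set of planes transversal to $E_0\oplus E_s$. Its fibers are the spaces $\Hom(E_u,E_0\oplus E_s)$, on which $\hf^t$ acts linearly with norm at most $Ke^{-\chi t}$. Hence, uniformly for $q$ in compact subsets of $\cB$ and $t\ge0$,
\begin{equation}\label{eq:contract}
\dist\bigl(\hf^tq,\iota(f^t\pi q)\bigr)+\|D\hf^t|_{\ker D_q\pi}\|\le Ke^{-\chi t}.
\end{equation}
So $\cA=\iota(M)$ is a hyperbolic attractor. Its stable bundle is $\hat E_s=D\pi^{-1}(E_s)$, and its unstable bundle $\hat E_u$ is tangent to the lifts by $\iota$ of the unstable leaves. We write $Z$ for the generator of $\hf^t$.

Choose a smooth splitting $TM=E\oplus E'$ with $E$ close to $E_u$ and $E'$ close to $E_0\oplus E_s$. Taking graphs embeds $\Hom(E,E')$ in $G$. If the approximation is good enough, the closed unit ball bundle $B\subset\Hom(E,E')$ lies in $\cB$ and contains $\cA$ in its interior.

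\subsection{Transfer operators on the extension}
Let $\cV$ be a smooth vector bundle on $G$ with a smooth flow $\hF^t$ of bundle maps covering $\hf^t$. We say that $\cV$ has \emph{weight} $j$ if, uniformly for $q$ in compact subsets of $\cB$,
\begin{equation}\label{eq:weight}
\|\hF^t_q\|\le Ke^{-j\chi t}|g^t_{\pi q}|\qquad(t\ge0).
\end{equation}
With $V_G$ the tautological bundle, we put
\[
\cV_{k,\nu}=\hat L\otimes(V_G^*)^{\wedge k}\otimes(\ker D\pi)^{\wedge\nu}.
\]
Then $\iota^*\cV_{k,0}=V_k$, and $\cV_{k,\nu}$ has weight $k+\nu$. Indeed, \eqref{eq:contract} bounds the third factor and gives $|\hat g^t_q|\le K|g^t_{\pi q}|$, while $Df^t$ expands the plane $q$ by at least $e^{\chi t}/K$.

Let $\cE$ be the tensor product of $\cV$ with the bundle of densities on the fibers of $\pi$, and let $T^t$ be the push-forward on sections of $\cE$. Distributional sections of $\cE$ are functionals on smooth sections $\varphi$ of $\cV^*\otimes\pi^*|\det T^*M|$. A continuous section $\sigma$ of $G$ and a continuous section $u$ of $\sigma^*\cV$ define such a functional by
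\[
\langle\sigma_*u,\varphi\rangle=\int_M\langle u,\varphi\circ\sigma\rangle .
\]
A change of variables gives
\begin{equation}\label{eq:push}
T^t\sigma_*u=(\sigma_t)_*u_t,\qquad
\sigma_t=\hf^t\circ\sigma\circ f^{-t},\quad u_t=\hF^t\circ u\circ f^{-t}.
\end{equation}
In particular $T^t\iota_*=\iota_*\cL^t_k$ on $X_k$ when $\cV=\cV_{k,0}$.

Let $\cV_c$ and $P_c^\perp$ be the return maps of $\cV$ and $\ker D\pi$ along $\iota(c)$. The return map of $\cE$ is $|\det P_c^\perp|^{-1}\cV_c$, and the eigenvalues of $P_c^\perp$ lie in the open unit disk. The dynamical determinant of $T^t$ on $\cA$ is therefore
\[
D(s;\cV)=\exp\biggl(-\sum_{c\in\PO}\sum_{n\ge1}
\frac{e^{-sn|c|}\,\Tr\cV_c^n}{n\,|\det(\Id-P_c^{-n})|\,\det(\Id-(P_c^\perp)^n)}\biggr).
\]
As in \cite{FT}, the identity $\det(\Id-P)=\sum_\nu(-1)^\nu\Tr P^{\wedge\nu}$ gives
\begin{equation}\label{eq:alt}
d_k(s)=\prod_{\nu\ge0}D(s;\cV_{k,\nu})^{(-1)^\nu}.
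\end{equation}

\subsection{Iterates of a section}
Since $B$ is a ball bundle, we can identify $\cV|_B$ with $\pi^*V'$ for a smooth bundle $V'$ on $M$. Then $\sigma^*\cV=V'$ for every section $\sigma$ of $B$. We put
\[
X=\Gamma^\infty_{cu}(\iota^*\cV)=\Gamma^\infty_{cu}(V').
\]
Testing against pull-backs of smooth sections on $M$ shows that $\iota_*$ is injective on $X$. Let $|u|_r(x)$ be the sum of the norms of the derivatives of $u$ of order at most $r$ along the center-unstable leaf at $x$, and let
\[
\|u\|_{r,1}=\int_M|u|_r\,dx,\qquad\|u\|_{r,\infty}=\sup_M|u|_r .
\]

\begin{Lemma}\label{lm:growth}
Suppose that $\cV$ has weight $j$. Let $\sigma$ and $u$ range over $C^\infty$-bounded sets of sections of $B$ and $V'$. For every $r$ and $\varepsilon>0$ there is $K$ such that, for all large integers $n$,
\[
\|\sigma_n-\iota\|_{r,\infty}\le Ke^{(-\chi+\varepsilon)n},\qquad
\|u_n\|_{r,1}\le Ke^{(h-j\chi+\varepsilon)n}.
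\]
\end{Lemma}

\begin{proof}
Consider a recursion $z_{i+1}=\Psi_i(z_i,y_i)$, $0\le i<n$, where $z_i$ and $y_i$ are functions of $x$ near a point $x_0$. Assume that at this point the derivatives of each order of $\Psi_i$, $y_i$ and $z_0$ are bounded by polynomials in $n$, and that all products $\partial_z\Psi_{i'}\cdots\partial_z\Psi_i$ are bounded. Then the derivatives of each order of the $z_i$ at $x_0$ are also polynomially bounded. This follows by induction on $|\alpha|$, because
\[
\partial^\alpha z_{i+1}-\partial_z\Psi_i\cdot\partial^\alpha z_i
\]
is a fixed polynomial in derivatives of $\Psi_i$ and $y_i$ and in lower derivatives of $z_i$.

We let $x$ vary in the center-unstable leaf of $x_0$ and apply this three times, in uniformly smooth charts and trivializations.
\begin{enumerate}
\item Take $z_i=f^{-i}x$. The products are bounded because $Df^{-t}$ is bounded on $E_0\oplus E_u$ for $t\ge0$.
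\item Take $y_i=f^{i-n}x$ and let $z_i$ be the fiber coordinate of $\hf^i\sigma(f^{-n}x)$. The products are bounded by \eqref{eq:contract}.
\item Take $y_i=\hf^i\sigma(f^{-n}x)$ and $z_i=\hF^iu(f^{-n}x)/a_i$, with the constants $a_i=e^{-j\chi i}|g^i_{f^{-n}x_0}|$. The products are bounded by \eqref{eq:weight}, because the norm of $g^t$ is multiplicative along orbits.
\end{enumerate}
Thus for every $r$ there is $b$, independent of $x_0$, with
\[
\|\sigma_n-\iota\|_{r,\infty}\le Kn^b,\qquad
|u_n|_r(x_0)\le Kn^be^{-j\chi n}|g^n_{f^{-n}x_0}|.
\]
Integrating the second bound gives the claim for $u_n$. By \eqref{eq:contract} we have $\|\sigma_n-\iota\|_{0,\infty}\le Ke^{-\chi n}$. The claim for $\sigma_n$ follows from the interpolation inequality $\|\cdot\|_{r,\infty}\le K\|\cdot\|_{0,\infty}^{1-r/r'}\|\cdot\|_{r',\infty}^{r/r'}$ on plaques, with $r'$ large.
\end{proof}

\section{Anisotropic Sobolev space}\label{sec:sob}

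\subsection{Results from the literature}
Besides the pseudo-differential calculus with variable order \cite[Appendix]{FRS}, we use three facts.

\smallskip
\noindent(F1) \cite{Wil}. An asymptotically stable compact invariant set of a smooth flow has a Lyapunov function. This is a proper smooth non-negative function on the basin which vanishes exactly on the set and has negative derivative along the flow elsewhere.

\smallskip
\noindent(F2) \cite{Wei}, \cite[Proposition 1.6]{GGW}. Locally, the volume of $M$ disintegrates along the unstable plaques with positive continuous densities, whose derivatives of each order along the plaques are uniformly bounded.

\smallskip
\noindent(F3) \cite[Theorems 1, 2 and 4]{DG}. Let $\overline\cU$ be a compact manifold whose boundary is empty or transversal to a smooth non-singular flow with hyperbolic trapped set. Let $T^t$ be the push-forward by a smooth linear lift of the flow to a vector bundle. Then
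\[
\int_0^\infty e^{-st}T^t\,dt:C_c^\infty(\cU)\to\mathcal D'(\cU)
\]
continues meromorphically to $\C$ with poles of finite rank. The logarithmic derivative of the dynamical determinant is meromorphic with simple poles, and its residue at $s$ is the rank of the residue of this operator at $s$. In other words, the determinant is entire and its order at $s$ is that rank.

\subsection{The definition of the space}
Let $\Phi^t=(D\hf^{-t})^*$ act on $T^*G$ and on the sphere bundle $S^*G$. Over $\cA$, let $E_+^*$ and $E_-^*$ be the annihilators of $\R Z\oplus\hat E_u$ and $\R Z\oplus\hat E_s$. The flow $\Phi^t$ expands $E_+^*$ and contracts $E_-^*$. The sphere bundle $\Sigma$ of $E_+^*$ is an attractor within the attractor $S^*G|_\cA$, so it is asymptotically stable in $S^*G$ \cite[II.5]{Con}.

Composing a Lyapunov function of $\Sigma$ with a monotone function gives a smooth $m:S^*G\to[-1,1]$ such that $m=-1$ near $\Sigma$, $m=1$ outside a compact subset of the basin of $\Sigma$, and
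\begin{equation}\label{eq:mono}
m\circ\Phi^t\le m\qquad(t\ge0).
\end{equation}
Let $O_\pm$ be the interior of $\{m=\pm1\}$. Let $\cK$ be the sphere bundle of $E_+^*\oplus E_-^*$, that is, the set $\{\xi(Z)=0\}$ over $\cA$. For a large fixed $\tau$, every $\xi\in\cK$ satisfies one of the conditions
\begin{enumerate}
\item $\Phi^\tau\xi\in O_-$ and $|\Phi^\tau\xi|>2|\xi|$;
\item $\xi\in O_+$ and $|\Phi^\tau\xi|<|\xi|/2$;
\item $\xi\in O_+$ and $\Phi^\tau\xi\in O_-$.
\end{enumerate}
Indeed, if $\xi\notin O_+$, its $E_+^*$-component has norm at least $|\xi|/K$, and (1) holds. If $\xi\in O_+$ and $\Phi^\tau\xi\notin O_-$, the $E_-^*$-component of $\Phi^\tau\xi$ has norm at least $|\Phi^\tau\xi|/K$, and (2) holds.

These conditions are open, so one of them holds at each point of a neighborhood $\cN$ of $\cK$. For $N>0$ put $W(\xi)=|\xi|^{Nm(\xi)}$. In each of the three cases
\begin{equation}\label{eq:escape}
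W(\Phi^\tau\xi)/W(\xi)\le2^{-N}\qquad\text{for $\xi$ in the directions $\cN$ with $|\xi|$ large.}
\end{equation}

Choose a smooth $\psi:G\to[0,1]$ equal to $1$ near $\cA$, and a pseudo-differential operator $Q$ of order $0$, microsupported in $\{\xi(Z)\ne0\}$, with scalar principal symbol $q_0\in[0,1]$, such that $(1-q_0)\psi$ is supported in $\cN$. Let $\cU\subset B$ be a small open sublevel set of a Lyapunov function of $\cA$, with $\psi=1$ near $\overline\cU$. It is forward invariant and its boundary is transversal to the flow. None of these choices depends on $N$.

Let $\mathbf W$ be an invertible pseudo-differential operator on $\cE$ with principal symbol $W\cdot\Id$. We put
\[
H^{Nm}=\mathbf W^{-1}L^2(G;\cE),\qquad\|w\|=\|\mathbf Ww\|_{L^2},
\]
and define $\cH$ as the closure of $C_c^\infty(\cU;\cE)$ in $H^{Nm}$. It contains every element of $H^{Nm}$ with compact support in $\cU$. Given $C>0$, we fix an integer $N\ge\dim G$ such that
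\begin{equation}\label{eq:N}
2^{1-N}e^{C\tau}\|T^\tau\|_{L^2\to L^2}\le1/2 .
\end{equation}

\subsection{Discrete spectrum}
The next proposition is the argument of \cite{FRS,FS}, adapted to an attractor.

\begin{Proposition}\label{pp:smooth}
The operators $T^t$, $t\ge0$, form a strongly continuous semi-group on $\cH$. The resolvent of its generator $\hA$ is meromorphic on $\Re s>-C$ with poles of finite rank. The function $D(\,\cdot\,;\cV)$ is entire, and for $\Re s>-C$ its order at $s$ is the rank of the spectral projector $\Pi_s$ of $\hA$.
\end{Proposition}

\begin{proof}
We have
\[
\mathbf WT^t\mathbf W^{-1}=T^t\circ(T^{-t}\mathbf WT^t\mathbf W^{-1}).
\]
The last factor is pseudo-differential with principal symbol $W\circ\Phi^t/W$. By \eqref{eq:mono} it has order $0$, locally uniformly in $t\ge0$. So $T^t$ is locally uniformly bounded on $H^{Nm}$. It preserves $C_c^\infty(\cU;\cE)$ and is continuous in $t$ on this space, which proves the first claim.

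The same formula and \eqref{eq:escape} give $T^\tau(1-Q)\psi=T'+T''$ on $H^{Nm}$, with $T''$ compact and $\|T'\|\le2^{1-N}\|T^\tau\|_{L^2\to L^2}$. On its domain, $\hA$ acts as a differential operator with principal symbol $-i\xi(Z)$, which is elliptic on the microsupport of $Q$. Thus $Q=Q'\hA+Q''$ with $Q'$ and $Q''$ of order $-1$, and $Q$ is compact from $\Dom\hA$, with the graph norm, to $H^{Nm}$. For $w\in\Dom\hA$ we have $w=\psi w$, so
\[
w=e^{-s\tau}(T'+T''+T^\tau Q)w+\int_0^\tau e^{-st}T^t(s-\hA)w\,dt .
\]
For $\Re s>-C$, the term with $T'$ is absorbed by \eqref{eq:N}, and
\[
\|w\|\le K\bigl(\|(s-\hA)w\|+\|T''w\|+\|Qw\|\bigr).
\]
Hence $s-\hA:\Dom\hA\to\cH$ is semi-Fredholm on this half-plane. It is invertible for large $\Re s$, so it is Fredholm of index $0$ throughout, and the analytic Fredholm theorem gives the second claim.

The semi-group is invertible on the finite-dimensional space $\Pi_s\cH$. Elements of this space are therefore supported in $\bigcap_{t\ge0}\hf^t\overline\cU=\cA$, and restriction to $\cU$ is injective on it. Since $C_c^\infty(\cU;\cE)$ is dense in $\cH$, the residue in (F3) has the same rank as $\Pi_s$. The last claim follows from (F3).
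\end{proof}

\subsection{Distributions carried by sections}

\begin{Lemma}\label{lm:current}
Let $r=2N+2$. There is $\delta>0$ such that, if $u\in X$ and $\sigma\in\Gamma^\infty_{cu}(\Hom(E,E'))$ satisfies $\|\sigma-\iota\|_{r,\infty}\le\delta$, then $\sigma_*u\in\cH$ and
\[
\|\sigma_*u\|\le K\|u\|_{r,1},\qquad
\|\sigma_*u-\iota_*u\|\le K\|\sigma-\iota\|_{r,\infty}\|u\|_{r,1}.
\]
\end{Lemma}

\begin{proof}
By a partition of unity we may assume that $u$ is supported in a small neighborhood of a point $x_0$. We use coordinates on $G$ near $\iota(x_0)$ that are linear on the fibers of $\Hom(E,E')$. Choose an open cone $\Gamma$ containing $E_+^*(\iota(x_0))\setminus0$ and a neighborhood $O$ of $\iota(x_0)$ such that $m=-1$ near $\overline O\times\overline\Gamma$. Since $m\le1$, distributions $w$ supported in $O$ satisfy
\begin{equation}\label{eq:fourier}
\|w\|^2\le K\int_\Gamma\langle\xi\rangle^{-2N}|\hat w|^2\,d\xi
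+K\int_{\Gamma^c}\langle\xi\rangle^{2N}|\hat w|^2\,d\xi .
\end{equation}
The Fourier transform of $\sigma_*u$ is
\[
I(\sigma,u)(\xi)=\int e^{-i\xi\cdot\sigma(x)}u(x)\,dx ,
\]
and it is bounded by $K\|u\|_{0,1}$.

The differential of $\xi\cdot\iota$ along $E_0\oplus E_u$ vanishes at $x_0$ exactly when $\xi\in E_+^*$. Suppose that $\xi\notin\Gamma$, and that $\delta$ and the support of $u$ are small. Then either the derivative of the phase $\xi\cdot\sigma$ along the flow, or its derivative along the unstable plaques, has size at least $|\xi|/K$ on the whole support. We integrate by parts $r-1$ times in that direction, using (F2) in the second case. This gives
\[
|I(\sigma,u)(\xi)|\le K\langle\xi\rangle^{1-r}\|u\|_{r,1}\qquad(\xi\notin\Gamma).
\]
Next,
\[
I(\sigma,u)-I(\iota,u)=\int_0^1I\bigl(\iota+t(\sigma-\iota),\,-i\xi\cdot(\sigma-\iota)\,u\bigr)\,dt .
\]
So the difference obeys the same two bounds with an extra factor $K\langle\xi\rangle\|\sigma-\iota\|_{r,\infty}$. In all cases the integrals in \eqref{eq:fourier} converge, because $N\ge\dim G$ and $r=2N+2$. Finally, $\sigma(M)\subset\cU$ for small $\delta$, so $\sigma_*u\in\cH$.
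\end{proof}

In particular $\iota_*$ embeds $X$ in $\cH$. The next proposition compares the two spaces spectrally.

\begin{Proposition}\label{pp:compare}
Suppose that $\cV$ has weight $j$ and that $\Re s>-C$.
\begin{enumerate}
\item If $\Re s>h-j\chi$, then $\Pi_s=0$.
\item If $\Re s>h-(j+1)\chi$, then $\Pi_s\iota_*X=\Pi_s\cH$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $w\in C_c^\infty(\cU;\cE)$ be supported over a small open subset of $M$, and trivialize $B$ there with fiber coordinate $y$. By Fubini's theorem,
\[
w=\int\sigma^y_*u^y\,dy ,
\]
where $u^y(x)$ is the coefficient of $w$ at $(x,y)$ and $\sigma^y$ is a smooth section of $B$ equal to $y$ over the support of $w$. These families can be taken $C^\infty$-bounded. For large $n$ put $v_n=\int u^y_n\,dy\in X$. By \eqref{eq:push},
\[
T^nw-\iota_*v_n=\int\bigl((\sigma^y_n)_*u^y_n-\iota_*u^y_n\bigr)\,dy .
\]
Lemmas \ref{lm:growth} and \ref{lm:current} give, for every $\varepsilon>0$,
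\begin{equation}\label{eq:two}
\|T^nw\|\le Ke^{(h-j\chi+\varepsilon)n},\qquad
\|T^nw-\iota_*v_n\|\le Ke^{(h-(j+1)\chi+\varepsilon)n}.
\end{equation}

The vectors $\Pi_sw$, for $w$ as above, span the finite-dimensional space $\Pi_s\cH$. The only eigenvalue of $T^1$ on this space is $e^s$, so the orbit of a non-zero vector has norm at least $e^{n\Re s}/K$. The first bound in \eqref{eq:two} therefore proves (1). The same reasoning on the quotient of $\Pi_s\cH$ by the invariant subspace $\Pi_s\iota_*X$, with the second bound, proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Choose $N$ so that \eqref{eq:N} holds for all the bundles $\cV_{k,\nu}$. Write $\cH_k$ and $\Pi_{k,s}$ for the space and the projectors attached to $\cV_{k,0}$, and let $\cH_{d_u+1}=0$. We define $\Lambda_k$ as the completion of $X_k$ in the norm
\[
\|u\|_{\Lambda_k}^2=\|\iota_*u\|_{\cH_k}^2+\|\iota_*\du u\|_{\cH_{k+1}}^2 .
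\]
This is a norm because $\iota_*$ is injective. Since $\du\circ\du=0$, we have $\|\du u\|_{\Lambda_{k+1}}\le\|u\|_{\Lambda_k}$, which is (P2).

The map $u\mapsto(\iota_*u,\iota_*\du u)$ identifies $\Lambda_k$ with a closed subspace of $\cH_k\oplus\cH_{k+1}$. By \eqref{eq:chain} and \eqref{eq:push}, the semi-group $T^t\oplus T^t$ preserves this subspace and extends $\cL^t_k$. Its resolvent preserves $\Lambda_k$ for large $\Re s$, being the Laplace transform of the semi-group. By analytic continuation it does so at every regular point of $\Re s>-C$, and its restriction is the resolvent of $A_k$. Proposition \ref{pp:smooth} now gives (P1). Since $X_k$ is dense in $\Lambda_k$, the range of the spectral projector of $A_k$ at $s$ is
\begin{equation}\label{eq:range}
\bigl\{(\Pi_{k,s}\iota_*u,\ \Pi_{k+1,s}\iota_*\du u):u\in X_k\bigr\}.
\end{equation}

By \eqref{eq:alt} and Proposition \ref{pp:smooth}, $d_k$ is meromorphic on $\C$. Let $s$ satisfy \eqref{eq:half} and $\Re s>-C$. The bundles $\cV_{k+1,0}$ and $\cV_{k,\nu}$, $\nu\ge1$, have weight $k+1$ or more. By Proposition \ref{pp:compare}(1) their projectors at $s$ vanish. Two conclusions follow: the order of $d_k$ at $s$ is $\rank\Pi_{k,s}$, and the second component in \eqref{eq:range} is zero. By Proposition \ref{pp:compare}(2) the first component fills $\Pi_{k,s}\cH_k$. This proves (P4) at $s$. As $C$ is arbitrary, $d_k$ is holomorphic on the whole half-plane \eqref{eq:half}.

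Suppose finally that $E_u$ and the dynamical connection are smooth. Then the $V_k$ are smooth bundles with smooth actions, and we repeat the construction with $G$, $\cA$ and $\cU$ all replaced by $M$, and $\iota$ by the identity. Now $D(s;V_k)=d_k(s)$, so (P3) holds, and $X_k$ is dense in $\cH_k$ because it contains the smooth sections. The operator $\du$ has smooth coefficients and is continuous on distributions, so every $(w,w')\in\Lambda_k$ satisfies $w'=\du w$. The first projection is therefore a bijection from \eqref{eq:range} onto $\Pi_{k,s}\cH_k$ for every $s$ with $\Re s>-C$. This is (P4). \qed

\section{The counterexamples}

\subsection{Setting}
Let $p\ge11$ be an integer and $\T=\R/\Z$. The automorphism
\[
S(x_0,x_1)=(x_1,\ px_1-x_0)
\]
of $\T^2$ has eigenvalues $\lambda>10$ and $\lambda^{-1}$, with eigenvectors $e_u=(1,\lambda)$ and $e_s=(1,\lambda^{-1})$. We write $S^jx=(x_j,x_{j+1})$ and $\e(t)=e^{2\pi it}$. The group $\Fix S^n$ has $|\det(\Id-S^{-n})|$ elements, and $\mathbb E_n$ denotes the average over it.

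\begin{Lemma}\label{lm:char}
Let $a\in\Z^{\Z/n\Z}$. The average $\mathbb E_n\,\e(\sum_ja_jx_j)$ equals $1$ if
\[
a_j=pc_j-c_{j-1}-c_{j+1}\qquad\text{for some }c\in\Z^{\Z/n\Z},
\]
and equals $0$ otherwise.
\end{Lemma}

\begin{proof}
The group $\Fix S^n$ is the kernel of the endomorphism $(x_j)\mapsto(px_j-x_{j-1}-x_{j+1})$ of $\T^n$. The characters that are trivial on the kernel form the image of the transposed integer matrix, and this matrix is symmetric.
\end{proof}

Both examples are suspensions of a diffeomorphism $\phi$ of a torus $\T^d$:
\[
M=(\T^d\times\R)/\bigl((y,\tau+1)\sim(\phi y,\tau)\bigr),\qquad f^t(y,\tau)=(y,\tau+t).
\]
We take $\hat L$ trivial and let $\hat g^t_q$ be multiplication by $\exp\int_0^t\hat a(\hf^{t'}q)\,dt'$, where $\hat a\in C^\infty(G)$ satisfies
\begin{equation}\label{eq:a}
\hat a(\iota(y,\tau))=\beta(\tau)\log\gamma(y)\qquad(0\le\tau\le1).
\end{equation}
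Here $\beta\in C_c^\infty(0,1)$ is non-negative with integral $1$, and $\gamma>0$ will be specified. With $z=e^{-s}$,
\begin{equation}\label{eq:tn}
d_0(s)=\exp\Bigl(-\sum_{n\ge1}\frac{t_nz^n}{n}\Bigr),\qquad
t_n=\sum_{y\in\Fix\phi^n}\frac{\prod_{j=0}^{n-1}\gamma(\phi^jy)}{|\det(\Id-D\phi^{-n}(y))|}.
\end{equation}

\subsection{Proof of Theorem \ref{th:counter}(a)}
Take $\phi=S$, so that $\chi=\log\lambda$, and let
\[
\gamma(x)=1+\tfrac12\cos2\pi(x_1-x_0).
\]
This function is smooth, so $\hat a$ can be pulled back from $M$. Expanding the product gives
\begin{equation}\label{eq:expand}
\prod_{j=0}^{n-1}\gamma(S^jx)=\sum_{\eta\in\{0,\pm1\}^n}4^{-\sum|\eta_j|}\,
\e\Bigl(\sum_j\eta_j(x_{j+1}-x_j)\Bigr).
\end{equation}
The coefficient of each $x_j$ is at most $2$ in absolute value. If $c\ne0$ in Lemma \ref{lm:char}, then $|a_j|\ge p-2$ at an index where $|c_j|$ is largest. So only the three constant sequences $\eta$ contribute to $\mathbb E_n$, and $t_n=1+2\cdot4^{-n}$. Hence
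\[
d_0(s)=(1-z)(1-z/4)^2,\qquad d_1(s)=d_0(s+\chi).
\]
At $s_0=-\chi-\log4$, where $z=4\lambda$, we find
\begin{equation}\label{eq:s0}
d_1(s_0)=0,\qquad d_0(s_0)\ne0 .
\end{equation}
The Lebesgue integral of \eqref{eq:expand} is $1$. Indeed, on $e_u$ the linear form in the exponent takes the value $(\lambda-1)\sum\eta_j\lambda^j$, which vanishes only for $\eta=0$. The flow preserves volume, so $h=0$.

The next lemma says that $\cL^1_1-e^{s_0}$ is surjective on the top leaf-wise cohomology. It involves no norm.

\begin{Lemma}\label{lm:onto}
With $\rho=e^{s_0}=1/(4\lambda)$ we have $X_1=\du X_0+(\cL_1^1-\rho)X_1$.
\end{Lemma}

\begin{proof}
The vector field $U=\lambda^{-\tau}e_u$ descends to $M$ and trivializes $E_u$. In this frame $X_0$ and $X_1$ are both $X=\Gamma^\infty_{cu}(M)$, and
\[
\cL_1^t=\lambda^{-t}\cL_0^t,\qquad\du w=Uw+\alpha w\quad\text{with }\alpha=\du1\in X .
\]
Let $Y\supset X$ be the space of continuous functions with continuous derivatives of all orders in $\tau$.

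Let $u\in X$. Since $\gamma\ge1/2$, the operator $\cL_1^{-1}$ has norm at most $2\lambda$ on continuous functions. Therefore
\[
v=\sum_{n\ge1}\rho^{n-1}\cL_1^{-n}u
\]
converges uniformly, and $(\cL^1_1-\rho)v=u$. The generator of $\cL_1^t$ is $-\partial_\tau$ plus a smooth function, and its powers can be applied to the series term by term. So $v\in Y$.

Cover $M$ by finitely many boxes with coordinates $(r,r',\tau)$, where $x=re_u+r'e_s$ up to a translation. In a box, the solutions of $\du w=b$ are
\[
w=e^{-\Theta}\Bigl(w|_{r=0}+\int_0^re^{\Theta}\lambda^\tau b\,dr\Bigr),\qquad
\Theta=\int_0^r\lambda^\tau\alpha\,dr .
\]
This formula shows two local facts.
\begin{enumerate}
\item If $b$ is of class $Y$, there is a solution of class $Y$.
\item If $b$ is of class $X$, every solution of class $Y$ is of class $X$.
\end{enumerate}

By (1), choose solutions $w_i$ of $\du w_i=v$ of class $Y$ in the boxes. Let $(\psi_i)$ be a smooth partition of unity subordinate to the cover, and put $w=\sum\psi_iw_i\in Y$. In the $j$-th box,
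\[
v':=v-\du w=-\sum_i(U\psi_i)(w_i-w_j).
\]
Each $w_i-w_j$ is of class $X$ by (2), so $v'\in X$. The function $w'=(\cL_0^1-\rho)w$ lies in $Y$ and satisfies
\[
\du w'=(\cL_1^1-\rho)(v-v')=u-(\cL^1_1-\rho)v'\in X .
\]
By (2) again $w'\in X$, and $u=\du w'+(\cL_1^1-\rho)v'$.
\end{proof}

Now let $\Lambda_0$ and $\Lambda_1$ be Banach completions satisfying (P1) and (P2) with $C>-s_0$. Suppose that (P4) holds at $s_0$ for $k=1$. By \eqref{eq:s0}, $s_0$ is then a discrete eigenvalue of $A_1$. Composing the spectral projector with a left eigenvector on its range gives a bounded functional $\ell\ne0$ on $\Lambda_1$ with $\ell\circ\cL_1^t=e^{s_0t}\ell$.

If $\ell\circ\du$ were zero, Lemma \ref{lm:onto} would make $\ell$ vanish on the dense subspace $X_1$. So $\ell'=\ell\circ\du$ is a non-zero bounded functional on $\Lambda_0$, and $\ell'\circ\cL_0^t=e^{s_0t}\ell'$. It annihilates the range of $s_0-A_0$. Thus $s_0$ lies in the spectrum of $A_0$, and by (P1) it is an eigenvalue. Since $d_0(s_0)\ne0$, property (P4) fails for $k=0$. Finally, $\chi\to\infty$ as $p\to\infty$. \qed

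\begin{Remark}
This example also contradicts the cohomological formula for the divisor of $\zeta$ in \cite[Corollary 2.11]{Tsu}. The function $\zeta=d_0/d_1$ has a double pole at $s_0$. But the argument above shows that $s_0$ is not an eigenvalue on $\Lambda_1/\overline{\du\Lambda_0}$, for any completions satisfying (P1) and (P2) with $C>-s_0$.
\end{Remark}

\subsection{Proof of Theorem \ref{th:counter}(b)}
On $\T^2\times\T^2$ consider the diffeomorphism
\[
\phi(x,y)=\Bigl(Sx,\ Sy+\frac{\sin2\pi x_1}{\pi}\,e_s\Bigr).
\]
Put $\mu=\lambda^{-2}$ and
\[
\theta(x)=2\sum_{m\ge0}\mu^m\cos2\pi x_{-m},\qquad\text{so that}\quad
\theta(Sx)=\mu\theta(x)+2\cos2\pi x_1 .
\]
The last identity shows that $D\phi$ multiplies the vector field $(e_u,\theta(x)e_s)$ by $\lambda$. It does the same to $(0,e_u)$. On the span of $(e_s,0)$ and $(0,e_s)$ it is triangular with diagonal entries $\lambda^{-1}$. So $\phi$ is Anosov, and $E_u$ is spanned by $(e_u,\theta e_s)$ and $(0,e_u)$. We take
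\[
\gamma(x,y)=1+\tfrac14\,\theta(x)\cos2\pi(4x_0-3x_1),
\]
which is positive because $|\theta|<3$.

Planes near $E_u$ are graphs of linear maps defined on the span of $(e_u,0)$ and $(0,e_u)$, and $\theta$ is one entry of the matrix of $E_u$. The right-hand side of \eqref{eq:a} is therefore the restriction of a smooth function defined near $\cA$. A cut-off gives $\hat a\in C^\infty(G)$.

Over each point of $\Fix S^n$ lie $|\det(\Id-S^{-n})|$ fixed points of $\phi^n$, and the denominator in \eqref{eq:tn} is the square of this number. Hence
\[
t_n=\mathbb E_n\prod_{j\in\Z/n\Z}\gamma(S^jx).
\]

\begin{Lemma}\label{lm:trace}
We have $\displaystyle t_n=1+2\cdot8^{-n}\sum_{l\ge0}\bigl((l+1)^n-l^n\bigr)\mu^{ln}$.
\end{Lemma}

\begin{proof}
The product expands into an absolutely convergent sum of characters. A term is specified by $\eta\in\{0,\pm1\}^{\Z/n\Z}$ and, for each $j$ with $\eta_j\ne0$, by an integer $m_j\ge0$ and a sign $\kappa_j$. It equals
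\[
\prod_{j:\,\eta_j\ne0}\tfrac18\,\mu^{m_j}\,\e\bigl(\kappa_jx_{j-m_j}-\eta_j(4x_j-3x_{j+1})\bigr).
\]
Let $\omega_i$ be the sum of the $\kappa_j$ over those $j$ with $j-m_j\equiv i\pmod n$. Then $\sum|\omega_i|\le\sum|\eta_i|$. By Lemma \ref{lm:char}, the term has non-zero average exactly when there is $c\in\Z^{\Z/n\Z}$ with
\[
\omega_i=\eta_i+b_i-c_{i-1}-c_{i+1},\qquad b_i:=pc_i+3(\eta_i-\eta_{i-1}).
\]
In that case
\[
0\ge\sum_i\bigl(|\omega_i|-|\eta_i|\bigr)\ge\sum_i\bigl(|\eta_i+b_i|-|\eta_i|-2|c_i|\bigr).
\]
If $c_i\ne0$, the $i$-th summand on the right is at least $(p-2)|c_i|-8>0$. If $c_i=0$ and $\eta_i\ne\eta_{i-1}$, it is at least $1$. Otherwise it is $0$. Hence $c=0$, the sequence $\eta$ is constant, and $\omega=\eta$.

The sequence $\eta=0$ contributes $1$. For $\eta\equiv\pm1$, the condition $\omega=\eta$ says that $\kappa_j=\eta_j$ for all $j$ and that $j\mapsto j-m_j$ permutes $\Z/n\Z$. Thus $t_n=1+2\cdot8^{-n}J_n$, where $J_n=\sum\mu^{m_1+\dots+m_n}$ is summed over the sequences with this permutation property. These are the juggling sequences of \cite{BEGW}, and we recall how to count them.

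A permutation $\varpi$ of $\{1,\dots,n\}$ arises from the sequences $m_j=j-\varpi(j)+nk_j$, where $k_j\ge1$ if $\varpi(j)>j$ and $k_j\ge0$ otherwise. For these, $\sum m_j=n\sum k_j$. Let $\exc\varpi=\#\{j:\varpi(j)>j\}$ and $q=\mu^n$. Then
\[
J_n=\frac{\sum_\varpi q^{\exc\varpi}}{(1-q)^n}=(1-q)\sum_{l\ge0}(l+1)^nq^l
=\sum_{l\ge0}\bigl((l+1)^n-l^n\bigr)q^l ,
\]
where the middle equality is the classical identity for the Eulerian polynomials \cite[Section 1.4]{Sta}.
\end{proof}

By \eqref{eq:tn} and Lemma \ref{lm:trace},
\[
d_0(s)=(1-z)\prod_{l\ge0}\biggl(\frac{1-(l+1)\mu^lz/8}{1-l\mu^lz/8}\biggr)^2 .
\]
The products of the numerators and of the denominators are entire in $z$. Every non-zero integer power of $\mu$ is irrational, so for $l\ge1$ the number $l\mu^l/8$ is neither $1$ nor of the form $(l'+1)\mu^{l'}/8$. Hence $d_0$ has a double pole wherever $e^s=l\mu^l/8$ with $l\ge1$. Since $P^u_c=\lambda^{|c|}\Id$, we also have
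\[
d_1(s)=d_0(s+\log\lambda)^2,\qquad d_2(s)=d_0(s+2\log\lambda).
\]
So all three determinants have poles. \qed

\begin{thebibliography}{99}

\bibitem{BrL} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. 108 (1992), 88--132.

\bibitem{BEGW} J. Buhler, D. Eisenbud, R. Graham and C. Wright, \emph{Juggling drops and descents}, Amer. Math. Monthly 101 (1994), 507--519.

\bibitem{BuL} O. Butterley and C. Liverani, \emph{Smooth Anosov flows: correlation spectra and stability}, J. Mod. Dyn. 1 (2007), 301--322.

\bibitem{Con} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{CV} P. Cvitanovi\'c and G. Vattay, \emph{Entire Fredholm determinants for evaluation of semiclassical and thermodynamical spectra}, Phys. Rev. Lett. 71 (1993), 4138--4141.

\bibitem{DG} S. Dyatlov and C. Guillarmou, \emph{Pollicott--Ruelle resonances for open systems}, Ann. Henri Poincar\'e 17 (2016), 3089--3146.

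\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Dynamical zeta functions for Anosov flows via microlocal analysis}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 543--577.

\bibitem{FRS} F. Faure, N. Roy and J. Sj\"ostrand, \emph{Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J. 1 (2008), 35--81.

\bibitem{FS} F. Faure and J. Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. 308 (2011), 325--364.

\bibitem{FT} F. Faure and M. Tsujii, \emph{The semiclassical zeta function for geodesic flows on negatively curved manifolds}, Invent. Math. 208 (2017), 851--998.

\bibitem{GLP} P. Giulietti, C. Liverani and M. Pollicott, \emph{Anosov flows and dynamical zeta functions}, Ann. of Math. 178 (2013), 687--773.

\bibitem{GL} S. Gou\"ezel and C. Liverani, \emph{Compact locally maximal hyperbolic sets for smooth maps: fine statistical properties}, J. Differential Geom. 79 (2008), 433--477.

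\bibitem{GGW} Y. Guedes Bonthonneau, C. Guillarmou and T. Weich, \emph{SRB measures for Anosov actions}, J. Differential Geom. 128 (2024); arXiv:2103.12127.

\bibitem{Gui} V. Guillemin, \emph{Lectures on spectral theory of elliptic operators}, Duke Math. J. 44 (1977), 485--517.

\bibitem{HM} J. Hilgert and D. Mayer, \emph{Transfer operators and dynamical zeta functions for a class of lattice spin models}, Comm. Math. Phys. 232 (2002), 19--58.

\bibitem{Juhl} A. Juhl, \emph{Cohomological theory of dynamical zeta functions}, Progress in Mathematics 194, Birkh\"auser, 2001.

\bibitem{dlL} R. de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. 150 (1992), 289--320.

\bibitem{Pat} S. J. Patterson, \emph{On Ruelle's zeta-function}, Festschrift in honor of I. I. Piatetski-Shapiro, Part II, Weizmann, 1990, 163--184.

\bibitem{Sta} R. P. Stanley, \emph{Enumerative combinatorics}, Vol. 1, 2nd ed., Cambridge Univ. Press, 2012.

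\bibitem{Tsu} M. Tsujii, \emph{On cohomological theory of dynamical zeta functions}, arXiv:1805.11992 (2018).

\bibitem{Wei} T. Weich, \emph{On the support of Pollicott--Ruelle resonant states for Anosov flows}, Ann. Henri Poincar\'e 18 (2017), 37--52.

\bibitem{Wil} F. W. Wilson, Jr., \emph{Smoothing derivatives of functions and applications}, Trans. Amer. Math. Soc. 139 (1969), 413--428.

\end{thebibliography}

\end{document}
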